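\documentclass[reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cW{\mathcal{W}}

\begin{document}
\title[Parabolic equations in simple convex polytopes]{A short proof of the
$W^{1,2}_p$-estimate for parabolic equations in simple convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dong and Kim on the
$W^{1,2}_p$-solvability, $1<p\le 2$, of the Dirichlet problem for non-divergence
form parabolic equations in the wedges that model simple convex polytopes. The
coefficients are only measurable in time and in one space variable. The theorem
is deduced from the case $p=2$ by solving one semilinear equation, with no use
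of H\"older estimates, maximal functions, or $L_p$-theory in the whole space.
Their theorem on the Neumann problem in a half space, $2\le p<\infty$, follows
from the same argument and duality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The subject of this note is the $L_p$-theory of the operator
$$
Pu=u_t-a^{ij}D_{ij}u+\lambda u
$$
in the wedge $\{x\in\bR^d:x_1,\ldots,x_k>0\}$, which is the local model of a
simple convex polytope. The coefficients are measurable functions of $(t,x_d)$,
and $a^{dd}$ depends on only one of these two variables. Dong and Kim \cite{DK}
proved that the Dirichlet problem is uniquely solvable in $W^{1,2}_p$ for
$p\in(1,2]$, and that the same is true of the Neumann problem in a half space
for $p\in[2,\infty)$.

For the Laplacian in convex domains, second derivative estimates in the range
$1<p\le2$ can be found in Adolfsson \cite{Ad} and Fromm \cite{Fr}. Parabolic
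equations in the whole space with coefficients measurable in time were treated
by Krylov \cite{Kr} through mean oscillation estimates. Kozlov and Nazarov
\cite{KN} obtained weighted estimates for such equations in wedges with a smooth
base by estimating Green's functions.

The argument in \cite{DK}, the only earlier proof known to us, follows Krylov's
method. One shows that certain first derivatives of solutions satisfy divergence
form equations with mixed boundary conditions, and applies the
De Giorgi--Nash--Moser theorem to them. The resulting H\"older estimates are
converted into mean oscillation estimates, and then into $L_p$-estimates by the
Fefferman--Stein and Hardy--Littlewood theorems and duality. The remaining
derivatives are recovered from earlier $L_p$-theorems for equations with
partially measurable coefficients in the whole space.

Our purpose is to prove both theorems in full without these tools. The idea is
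as follows. After multiplication by a weight, $P$ is in divergence form, so that
it is accretive in a weighted $L_1$ space. Given $Pu=f$ and $s>0$, we
approximately solve
$$
Pv+s\operatorname{sgn}v=f .
$$
Accretivity shows that the set $\{v\ne0\}$ has measure at most $N\|f\|_1/s$, and
that $\|P(u-v)\|_2^2\le Ns\|f\|_1$. Outside this set $D^2v=0$ almost everywhere.
Thus the $L_2$-estimate for $u-v$ gives a weak type $(1,1)$ estimate for all the
second derivatives of $u$ at once, and interpolation finishes the proof. The
shape of the domain matters only in the $L_2$-theory.

This way of proving weak type estimates is not ours. The semilinear equation and
its $L_1$-estimate go back to Br\'ezis and Strauss \cite{BS}. Ouyang, Spector,
and Stockdale \cite{OSS} used an obstacle problem in place of the
Calder\'on--Zygmund decomposition to bound the Riesz transforms, and Chen,
Chewi, Lu, and Zhang \cite{CCLZ} applied this idea to Hessians in Gauss space.
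Abstract versions that do not require self-adjointness are due to Ouhabaz
\cite{Ou} and to Ba\~nuelos, Hormozi, and Volberg \cite{BHV}. Proposition
\ref{prop} below is a variant of \cite[Sections 2.3 and 3.2]{BHV}, with the same
fixed point construction, and we prove it in full. From \cite{DK} we keep the
multipliers in the $L_2$-estimate, the hidden divergence structure (obtained
there by a change of variables), and the reduction of the Neumann problem to an
estimate for $D_1u$. What we add is the application of the obstacle method to
the space-time operator $P$, and the two duality identities \eqref{dual0} and
\eqref{dual1}, which bring the Neumann problem within its reach.

The theorems are stated in Section \ref{sec2}. Section \ref{sec3} contains a
standard reduction and the case $p=2$ of the Dirichlet problem. The weak type
estimate is proved in Section \ref{sec4}, and the two theorems in Section
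\ref{sec5}.

\section{Main results}\label{sec2}

All functions are real-valued, and we sum over repeated indices $i,j$ unless
these are said to be fixed. For $0\le k\le d$ and $T\in(-\infty,\infty]$, put
$$
\Xi^k=\{x\in\bR^d:x_1,\ldots,x_k>0\},\qquad \bR_T=(-\infty,T).
$$
Thus $\Xi^0=\bR^d$ and $\Xi^1=\bR^d_+$. The space $W^{1,2}_p$ consists of the
functions $u$ with $u,Du,D^2u,u_t\in L_p$. Boundary conditions are understood in
the sense of traces.

Fix $\delta\in(0,1)$. We call measurable coefficients $a^{ij}=a^{ij}(t,x_d)$,
$(t,x_d)\in\bR^2$, \emph{admissible} if
$$
a^{ij}\xi_i\xi_j\ge\delta|\xi|^2\quad(\xi\in\bR^d),\qquad |a^{ij}|\le\delta^{-1},
$$
and either $a^{dd}=a^{dd}(t)$ or $a^{dd}=a^{dd}(x_d)$. The following are Theorems
2.1 and 2.3 of \cite{DK}, except that we also allow $k=0$.

\begin{theorem}[The Dirichlet problem]\label{thmD}
Let $p\in(1,2]$, $T\in(-\infty,\infty]$, $\lambda\ge0$, $0\le k\le d$, and let
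$a^{ij}$ be admissible. Every $u\in W^{1,2}_p(\bR_T\times\Xi^k)$ with $u=0$ on
$\bR_T\times\partial\Xi^k$ satisfies
\begin{equation}\label{main}
\lambda\|u\|_p+\lambda^{1/2}\|Du\|_p+\|D^2u\|_p+\|u_t\|_p\le N\|Pu\|_p,
\end{equation}
where the norms are those of $L_p(\bR_T\times\Xi^k)$ and $N=N(d,\delta,p)$. If
$\lambda>0$, then for each $f\in L_p(\bR_T\times\Xi^k)$ there is exactly one such
$u$ with $Pu=f$.
\end{theorem}

\begin{theorem}[The Neumann problem]\label{thmN}
Let $p\in[2,\infty)$ and $k=1$. Then all the assertions of Theorem \ref{thmD}
hold with the boundary condition $D_1u=0$ on $\bR_T\times\partial\bR^d_+$ in
place of $u=0$.
\end{theorem}

\begin{remark}
In \cite{DK}, equations in a general simple convex polytope with
$a^{ij}=a^{ij}(t)$ are reduced to Theorem \ref{thmD} by a change of variables
and a partition of unity. We do not repeat this step, and we do not consider the
partially VMO coefficients of \cite[Section 6]{DK}.
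\end{remark}

Besides basic functional analysis and Rellich's theorem, the proof of Theorem
\ref{thmD} uses two facts about Sobolev functions. The first is the inequality
$\|Du\|_p^2\le N\|u\|_p\|D^2u\|_p$ for $u\in C_0^\infty(\bR^d)$. The second is
that $Dv=0$ a.e.\ on $\{v=0\}$ for every weakly differentiable $v$
\cite[Lemma 7.7]{GT}. For Theorem \ref{thmN} we also use the classical inequality
\begin{equation}\label{CZ}
\|D^2u\|_p\le N(d,p)\|\Delta u\|_p,\qquad u\in C_0^\infty(\bR^d),\quad 1<p<\infty;
\end{equation}
see \cite[Corollary 9.10]{GT}.

\section{Equations when $p=2$}\label{sec3}

\subsection{Auxiliary results}
From now on $Q=\bR\times\Xi^k$, and $\|\cdot\|_p$ is the norm of $L_p(Q)$. Let
$\cW_p$ be the subspace of $W^{1,2}_p(Q)$ determined by the boundary condition
under consideration. Let $\cC$ consist of the restrictions to $Q$ of the
functions in $C_0^\infty(\bR^{d+1})$ which are odd in each of $x_1,\ldots,x_k$
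(Dirichlet problem) or even in $x_1$ (Neumann problem). The corresponding
reflections extend a function in $\cW_p$ to one in $W^{1,2}_p(\bR^{d+1})$.
Mollifying it and cutting it off with radial functions preserves its parity.
Hence $\cC$ is dense in $\cW_p$.

The next lemma collects the standard steps; cf.\ the proof of Theorem 2.1 in
\cite{Kr}.

\begin{lemma}\label{lemR}
Fix $p\in(1,\infty)$ and one of the two boundary value problems. Suppose that
\begin{equation}\label{hess}
\|D^2u\|_p\le N(d,\delta,p)\|Pu\|_p
\end{equation}
for all $u\in\cC$, all $\lambda>0$, and all admissible coefficients. Then the
corresponding theorem holds for this $p$.
\end{lemma}

\begin{proof}
Let $\lambda>0$, $u\in\cC$, and $h=u_t+\lambda u=Pu+a^{ij}D_{ij}u$. Then
$\|h\|_p\le N\|Pu\|_p$ and
$$
u(t,x)=\int_0^\infty e^{-\lambda\tau}h(t-\tau,x)\,d\tau .
$$
Therefore $\lambda\|u\|_p\le\|h\|_p$ and $\|u_t\|_p\le2\|h\|_p$. Together with
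$\|Du\|_p^2\le N\|u\|_p\|D^2u\|_p$ and density, this gives \eqref{main} for
$u\in\cW_p$.

For $S\in[-\infty,\infty)$, let $X_S\subset\cW_p$ and $Y_S\subset L_p(Q)$ be the
subspaces of functions vanishing for $t<S$. We claim that $PX_S=Y_S$. By
\eqref{main}, $PX_S$ is closed. Suppose first that $a^{ij}=\delta_{ij}$. Take
$f\in C_0^\infty(Q\cap\{t>S\})$ and extend it by reflection. The function
$$
u(t)=\int_0^\infty e^{-\lambda\tau}e^{\tau\Delta}f(t-\tau)\,d\tau
$$
solves $Pu=f$, has the parity of $f$, and vanishes for $t<S$. Its Fourier
transform shows that it is a Schwartz function. So $PX_S$ is dense in $Y_S$, and
the claim holds in this case. The general case follows by the method of
continuity, since $\theta a^{ij}+(1-\theta)\delta_{ij}$ is admissible for
$\theta\in[0,1]$.

Taking $S=-\infty$, we get solvability for $T=\infty$, and by restriction for
every $T$. Now let $T<\infty$, and let $u\in W^{1,2}_p(\bR_T\times\Xi^k)$ satisfy
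the boundary condition. Extend $u$ evenly across $t=T$, and let $v\in\cW_p$ solve
$Pv=1_{\{t<T\}}Pu$. Then $P(u-v)\in Y_T$. Since $PX_T=Y_T$ and $P$ is injective
on $\cW_p$, we have $u=v$ for $t<T$. Thus \eqref{main} for $v$ implies
\eqref{main} for $u$, and uniqueness follows. Finally, letting
$\lambda\downarrow0$ in \eqref{main} gives the case $\lambda=0$.
\end{proof}

In the rest of the paper $\lambda>0$. To put $P$ in divergence form, set
$\rho=1$ if $a^{dd}=a^{dd}(t)$, and $\rho=1/a^{dd}(x_d)$ otherwise. Define the
triangular matrix
$$
b^{ij}=\begin{cases}
\rho\,(a^{ij}+a^{ji}),& i<j,\\
\rho\,a^{ij},& i=j,\\
0,& i>j.
\end{cases}
$$
Then $\delta\le\rho\le\delta^{-1}$ and
$b^{ij}\xi_i\xi_j=\rho a^{ij}\xi_i\xi_j\ge\delta^2|\xi|^2$. Moreover, \emph{each
$b^{ij}$ is independent of $x_i$}. This is clear for $i<d$, and the only nonzero
entry in the last row is $b^{dd}$, which equals $a^{dd}(t)$ or $1$. Write
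$$
(f,g)=\int_Q\rho fg,\qquad
B(v,w)=(v_t+\lambda v,w)+\int_Q b^{ij}D_jv\,D_iw .
$$
Integrating by parts in $x_i$, we get
\begin{equation}\label{form}
(Pv,w)=B(v,w)\quad\text{if } v,w\in C_0^\infty(\overline Q)
\text{ and } w=0 \text{ on }\partial Q .
\end{equation}
Let $\cB$ be the set of smooth functions $\beta$ on $\bR$ such that $\beta(0)=0$
and $\beta'$ is bounded and nonnegative. For $\beta\in\cB$ and
$v\in C_0^\infty(\overline Q)$,
\begin{equation}\label{accr}
B(v,\beta(v))=B(\beta(v),v)
=\lambda(v,\beta(v))+\int_Q\beta'(v)\,b^{ij}D_iv\,D_jv\ge\lambda(v,\beta(v)).
\end{equation}
Indeed, $\rho$ is independent of $t$, so the terms containing $v_t$ are integrals
of $t$-derivatives. In particular, $B(v,v)\ge\delta^2\|Dv\|_2^2$.

\subsection{The $L_2$-estimate}

\begin{lemma}\label{lem2}
Theorem \ref{thmD} holds for $p=2$.
\end{lemma}

\begin{proof}
It suffices to verify \eqref{hess}. Let $u\in\cC$ and $l<d$. We claim that, for
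fixed $i,j$,
\begin{equation}\label{swap}
\int_Q b^{ij}D_{ij}u\,D_{ll}u=\int_Q b^{ij}D_{il}u\,D_{jl}u .
\end{equation}
If $l\in\{i,j\}$, the integrands coincide. Otherwise we use
$$
D_{ij}u\,D_{ll}u-D_{il}u\,D_{jl}u=D_l(D_{ij}u\,D_lu)-D_i(D_{jl}u\,D_lu)
$$
and the fact that $b^{ij}$ is independent of $x_l$ and $x_i$. There are no
boundary terms, because $D_{ij}u=0$ on $\{x_l=0\}$ when $l\le k$, and $D_lu=0$ on
$\{x_i=0\}$ when $i\le k$. This proves \eqref{swap}.

Since $\rho$ is independent of $t$ and $x_l$, we also have
$(u_t+\lambda u,D_{ll}u)=-\lambda(D_lu,D_lu)\le0$. Summing \eqref{swap} over
$i,j$, we obtain
$$
\delta^2\|DD_lu\|_2^2\le(u_t+\lambda u-Pu,D_{ll}u)
\le\delta^{-1}\|Pu\|_2\|D_{ll}u\|_2 .
$$
Thus $\|D_{ij}u\|_2\le\delta^{-3}\|Pu\|_2$ for $(i,j)\ne(d,d)$. Consequently,
$$
a^{dd}D_{dd}u=u_t+\lambda u-F,\qquad \|F\|_2\le N\|Pu\|_2 .
$$
Multiplying by $D_{dd}u$ and integrating, now without the weight, we get
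$$
\delta\|D_{dd}u\|_2^2\le-\lambda\|D_du\|_2^2+\|F\|_2\|D_{dd}u\|_2 .
$$
This bounds the last derivative.
\end{proof}

\section{A weak type estimate}\label{sec4}

In this section $\cW_2$ may correspond to either boundary condition.

\begin{proposition}\label{prop}
Fix indices $i,j$, and let $A:\cW_2\to L_2(Q)$ be a bounded linear operator such
that
\begin{enumerate}
\item[(i)] $(Av,\beta(v))\ge\lambda(v,\beta(v))$ for all $v\in\cW_2$ and
$\beta\in\cB$;
\item[(ii)] $A+\mu$ is surjective for all sufficiently large $\mu$;
\item[(iii)] $\|D_{ij}v\|_2\le K\|Av\|_2$ for all $v\in\cW_2$.
\end{enumerate}
Then $A$ is invertible, and $R=D_{ij}A^{-1}$ satisfies
\begin{align}
|\{|Rf|>s\}|&\le\delta^{-2}(1+K^2)\,s^{-1}\|f\|_1,
&& f\in L_1\cap L_2,\ s>0,\label{weak}\\
\|Rf\|_p&\le N(\delta,K,p)\|f\|_p, && f\in L_p\cap L_2,\ 1<p\le2.\label{strong}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: the semilinear equation.} Let $f\in L_2$, $s\ge0$, and let $\mu>0$
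be large. Put
$$
\sigma_\mu(r)=\max\{-s,\min\{\mu r,s\}\}.
$$
By (ii), and by (i) with $\beta(r)=r$, the operator $(A+\mu)^{-1}$ exists and has
norm at most $(\lambda+\mu)^{-1}$ in $L_2(Q,\rho\,dx\,dt)$. The function
$\mu r-\sigma_\mu(r)$ vanishes at $0$ and has Lipschitz constant $\mu$. Hence
$$
v\mapsto(A+\mu)^{-1}\big(f+\mu v-\sigma_\mu(v)\big)
$$
is a contraction of this space. Its fixed point $v_\mu\in\cW_2$ satisfies
\begin{equation}\label{semi}
Av_\mu+g_\mu=f,\qquad g_\mu=\sigma_\mu(v_\mu).
\end{equation}
The choice $s=0$ shows that $A$ is surjective. It is injective by (i), so
$A^{-1}:L_2\to\cW_2$ is bounded.

\emph{Step 2: the $L_1$-estimate.} Now let $f\in L_1\cap L_2$ and $s>0$. Testing
\eqref{semi} with $\tanh(nv_\mu)$ and using (i), we get
$$
(g_\mu,\tanh(nv_\mu))\le\int_Q\rho|f| .
$$
As $n\to\infty$, the product $g_\mu\tanh(nv_\mu)$ increases to $|g_\mu|$.
Therefore $\|g_\mu\|_1\le M:=\delta^{-2}\|f\|_1$. Since $|g_\mu|\le s$, with
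equality where $|v_\mu|\ge s/\mu$, it follows that
\begin{equation}\label{two}
\|g_\mu\|_2^2\le sM,\qquad |\{|v_\mu|\ge s/\mu\}|\le M/s .
\end{equation}

\emph{Step 3: proof of \eqref{weak}.} Put $u=A^{-1}f$. By \eqref{two}, the
functions $v_\mu=u-A^{-1}g_\mu$ are bounded in $\cW_2$. Along a sequence
$\mu\to\infty$ they converge to some $v$ weakly in $\cW_2$ and, by Rellich's
theorem on bounded subsets of $Q$, almost everywhere. Fatou's lemma, weak lower
semicontinuity, (iii), and \eqref{two} yield
$$
|\{v\ne0\}|\le M/s,\qquad \|D_{ij}(u-v)\|_2^2\le K^2sM .
$$
For a.e.\ $t$ we have $v(t,\cdot)\in W^2_2(\Xi^k)$. Hence $D_jv=0$ a.e.\ on
$\{v=0\}$, and in turn $D_{ij}v=0$ a.e.\ on this set. By Chebyshev's inequality,
$$
|\{|D_{ij}u|>s\}|\le|\{v\ne0\}|+|\{|D_{ij}(u-v)|>s\}|\le(1+K^2)M/s .
$$

\emph{Step 4: interpolation.} For $p=2$, \eqref{strong} is (iii). For $1<p<2$ we
use Marcinkiewicz's argument. Apply \eqref{weak} to
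$f1_{\{|f|>s\}}\in L_1\cap L_2$ and (iii) to the rest of $f$. This gives
$$
|\{|Rf|>2s\}|\le\frac Ns\int_{\{|f|>s\}}|f|+\frac{K^2}{s^2}\int_{\{|f|\le s\}}|f|^2 .
$$
Multiplying by $s^{p-1}$ and integrating over $s>0$, we obtain \eqref{strong}.
\end{proof}

\section{Proofs of Theorems \ref{thmD} and \ref{thmN}}\label{sec5}

\subsection{The Dirichlet problem}

\begin{proof}[Proof of Theorem \ref{thmD}]
We apply Proposition \ref{prop} to $A=P$ and each pair $i,j$. For $v\in\cC$,
condition (i) follows from \eqref{form} and \eqref{accr}, because $\beta(v)=0$ on
$\partial Q$. It extends to $\cW_2$ by density, as $\beta$ is Lipschitz.
Conditions (ii) and (iii), with $K=K(d,\delta)$, are contained in Lemma
\ref{lem2}. If $u\in\cC$, then $Pu\in L_p\cap L_2$, so \eqref{strong} gives
\eqref{hess}. Lemma \ref{lemR} completes the proof.
\end{proof}

\begin{remark}
The proof also gives an endpoint estimate which is not stated in \cite{DK}. If
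$u\in\cW_2$ and $Pu\in L_1(Q)$, then
$|\{|D^2u|>s\}|\le N(d,\delta)s^{-1}\|Pu\|_1$ for all $s>0$.
\end{remark}

\subsection{The Neumann problem}
Here $k=1$, the classes $\cC$ and $\cW_p$ refer to the Neumann condition,
$p\in[2,\infty)$, and $q=p/(p-1)$. We first reduce the theorem to an estimate of
one derivative.

\begin{lemma}\label{lemN}
Theorem \ref{thmN} holds if $d=1$. If $d\ge2$, it holds for a given $p$ provided
that
\begin{equation}\label{D11}
\|D_{11}u\|_p\le N(d,\delta,p)\|Pu\|_p
\end{equation}
for all $u\in\cC$, all $\lambda>0$, and all admissible coefficients.
\end{lemma}

\begin{proof}
We regard $u\in\cC$ as a function on $\bR^{d+1}$ which is even in $x_1$, and
write $\|\cdot\|$ for the norm of $L_p(\bR^{d+1})$. Put $E=\|Pu\|_{L_p(Q)}$ and
$H=\|D^2u\|$. By Lemma \ref{lemR} it suffices to show that $H\le NE$, so we may
assume that $E\le H$.

Let $d\ge2$. For fixed $i\ne j$, \eqref{CZ} and a dilation in $x_i$ give
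$\|D_{ij}u\|\le N(\varepsilon\|D_{ii}u\|+\varepsilon^{-1}H)$ for all
$\varepsilon>0$. Hence, for any fixed $i,j$,
\begin{equation}\label{mixed}
\|D_{ij}u\|\le N\|D_{ii}u\|^{1/2}H^{1/2}.
\end{equation}
By \eqref{D11}, therefore, $\|DD_1u\|\le N(EH)^{1/2}$. Let $\tilde P$ be obtained
from $P$ by replacing $a^{1j}$ and $a^{j1}$, $j\ge2$, with zero. Its coefficients
are admissible and $\tilde Pu$ is even in $x_1$, so
$\|\tilde Pu\|\le N(EH)^{1/2}$. For $1<l<d$, translate $u$ in $x_l$ until its
support lies in $\{x_l>0\}$, and then interchange $x_1$ and $x_l$. The new
function belongs to $\cC$ and the new coefficients are admissible. Thus
\eqref{D11} gives $\|D_{ll}u\|\le N\|\tilde Pu\|\le N(EH)^{1/2}$. Using
\eqref{mixed} again, we arrive at
\begin{equation}\label{most}
\|D_{ij}u\|\le NE^{1/4}H^{3/4},\qquad (i,j)\ne(d,d).
\end{equation}
For $d=1$ this statement is empty.

Now let $d\ge1$ and $P_0=\partial_t-a^{dd}\Delta+\lambda$. If $d=1$, we redefine
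$a^{dd}$ for $x_1<0$ so that it is even in $x_1$. Then $P_0u$ is even in $x_1$,
and $P_0u-Pu$ involves only the derivatives in \eqref{most}. Hence
$\|P_0u\|\le NE^{1/4}H^{3/4}$. Given $h\in C_0^\infty(\bR^{d+1})$, Theorem
\ref{thmD} with $k=0$ and time reversed provides $z\in W^{1,2}_q(\bR^{d+1})$ such
that
$$
-z_t-a^{dd}\Delta z+\lambda z=h,\qquad
\|\Delta z\|_{L_q(\bR^{d+1})}\le N\|h\|_{L_q(\bR^{d+1})}.
$$
Integrating by parts only in the terms that do not contain $a^{dd}$, we find
\begin{equation}\label{dual0}
\int_{\bR^{d+1}}h\,\Delta u=\int_{\bR^{d+1}}P_0u\,\Delta z .
\end{equation}
So $\|\Delta u\|\le N\|P_0u\|$. By \eqref{CZ} we get $H\le NE^{1/4}H^{3/4}$, that
is, $H\le NE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
By Lemma \ref{lemN}, we only need to prove \eqref{D11} for $d\ge2$. In this case
$\rho$ and the coefficients are independent of $x_1$. For $u,z\in\cC$, both
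$D_1u$ and $D_1z$ vanish on $\partial Q$. Integration by parts in $x_1$ and
\eqref{form} give
\begin{equation}\label{PB}
(Pu,D_{11}z)=-(PD_1u,D_1z)=-B(D_1u,D_1z).
\end{equation}
Taking $z=u$, we get $\|D_{11}u\|_2\le\delta^{-3}\|Pu\|_2$. Thus the theorem
holds for $p=2$.

Let $p>2$. Mollification of the coefficients in $(t,x_d)$ preserves
admissibility, and for fixed $u\in\cC$ the corresponding functions $Pu$ converge
in $L_p$. We may therefore assume that $a^{ij}$, and hence $\rho$ and $b^{ij}$,
are smooth with bounded derivatives. The constant in \eqref{D11} will not depend
on these derivatives. Define $A:\cW_2\to L_2(Q)$ by
$$
Az=-z_t+\lambda z-\rho^{-1}D_j(b^{ij}D_iz).
$$
Since $b^{i1}=0$ for $i\ge2$, integration by parts shows that
\begin{equation}\label{formA}
(v,Aw)=B(v,w)\quad\text{if } v,w\in C_0^\infty(\overline Q)
\text{ and } vD_1w=0\text{ on }\partial Q .
\end{equation}
Consequently, for $u,z\in\cC$,
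\begin{equation}\label{dual1}
(D_{11}u,Az)=-(D_1u,AD_1z)=-B(D_1u,D_1z)=(Pu,D_{11}z),
\end{equation}
where the last equality is \eqref{PB}.

We check the hypotheses of Proposition \ref{prop} for $A$ with $i=j=1$. By
density, it is enough to verify (i) and (iii) on $\cC$. Condition (i) follows
from \eqref{formA} with $v=\beta(z)$, $w=z$, and from \eqref{accr}. Condition
(iii) holds with $K=\delta^{-3}$, since \eqref{dual1} with $u=z$ gives
$$
\delta^2\|DD_1z\|_2^2\le B(D_1z,D_1z)=-(D_{11}z,Az).
$$
For (ii), write $A=A_0+c^iD_i$, where $A_0=-\partial_t-a^{ij}D_{ij}+\lambda$ and
the $c^i$ are bounded. By the case $p=2$ with time reversed, $A_0+\mu$ is
invertible, and $D(A_0+\mu)^{-1}$ has norm at most $N\mu^{-1/2}$ in $L_2$. For
large $\mu$, a Neumann series then shows that
$$
A+\mu=\big(I+c^iD_i(A_0+\mu)^{-1}\big)(A_0+\mu)
$$
is invertible.

Finally, let $u\in\cC$, $h\in C_0^\infty(Q)$, and $z=A^{-1}h$. By density, the
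two ends of \eqref{dual1} remain equal for $z\in\cW_2$. Hence, by \eqref{strong}
with exponent $q$,
$$
|(D_{11}u,h)|=|(Pu,D_{11}z)|\le\delta^{-1}\|Pu\|_p\|D_{11}z\|_q
\le N(\delta,p)\|Pu\|_p\|h\|_q .
$$
Since $h$ is arbitrary and $\rho\ge\delta$, this proves \eqref{D11}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad}
V. Adolfsson, \emph{$L^p$-integrability of the second order derivatives of Green
potentials in convex domains}, Pacific J. Math. \textbf{159} (1993), 201--225.

\bibitem{BHV}
R. Ba\~nuelos, M. Hormozi, and A. Volberg, \emph{The Br\'ezis--Strauss
decomposition and its applications}, arXiv:2612.06870 (2026).

\bibitem{BS}
H. Br\'ezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations
in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{CCLZ}
F. Chen, S. Chewi, J. Lu, and M. S. Zhang, \emph{Sharp Gaussian divergence and
Bernstein--Markov inequalities}, arXiv:2609.32851 (2026).

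\bibitem{DK}
H. Dong and D. Kim, \emph{Parabolic equations in simple convex polytopes with
time irregular coefficients}, arXiv:1303.4456 (2013).

\bibitem{Fr}
S. J. Fromm, \emph{Potential space estimates for Green potentials in convex
domains}, Proc. Amer. Math. Soc. \textbf{119} (1993), 225--233.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of
second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KN}
V. Kozlov and A. Nazarov, \emph{The Dirichlet problem for non-divergence
parabolic equations with discontinuous in time coefficients in a wedge},
arXiv:1112.3031 (2011).

\bibitem{Kr}
N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients},
Comm. Partial Differential Equations \textbf{32} (2007), 453--475.

\bibitem{Ou}
E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic
operators and magnetic Schr\"odinger operators}, arXiv:2610.19469 (2026).

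\bibitem{OSS}
Y. Ouyang, D. Spector, and C. B. Stockdale, \emph{A dimension-free weak-type
$(1,1)$ bound for the vector Riesz transform on $\bR^n$}, arXiv:2608.18068 (2026).

\end{thebibliography}

\end{document}
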